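\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{satz}{Theorem}[section]
\newtheorem{lem}[satz]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}^n}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\Gr}{\mathrm{Gr}_{i,n}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Val}{\mathbf{Val}}
\newcommand{\CC}{\mathrm{C}}
\newcommand{\bc}[1]{\textbf{\cite{#1}}}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\eop}{\hfill$\blacksquare$\medskip}

\begin{document}

\begin{center}
{\LARGE Crofton Measures of Minkowski Valuations:\\[0.2cm] An Elementary Approach}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\footnotesize {\bf Abstract.} Schuster's representation of smooth even Minkowski valuations by Crofton measures is given a short proof. The representation theory in earlier arguments is replaced by the evaluation of a $2\times2$ determinant.
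\end{quote}

\section{Introduction}

Many functionals of convex geometry are valuations, and many of these can be computed by averaging volumes of projections. Kubota's formula for the intrinsic volumes is the classical instance. That \emph{every} smooth, even, homogeneous, translation invariant real valuation is such an average, with a signed weight, is a deep fact. It rests on Alesker's Irreducibility Theorem \bc{Al01}, the work of Alesker and Bernstein \bc{AB} on the cosine transform on Grassmannians, and the Casselman--Wallach theorem (see \bc{Al03}). Schuster \bc{Sch10} used it to describe even convex body valued valuations that are compatible with rigid motions. In this article we obtain his description by elementary means.

We write $\K$ for the convex bodies in $\R^n$, $n\geq3$, with the Hausdorff metric, and $h(K,\cdot)$ for the support function of $K$. If $E$ belongs to the Grassmannian $\Gr$ of $i$-dimensional subspaces, then $K|E$ is the orthogonal projection of $K$ to $E$.

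\medskip
\noindent{\bf Definition} \emph{A Minkowski valuation is a map $\Phi:\K\to\K$ such that $\Phi(K\cup L)+\Phi(K\cap L)=\Phi K+\Phi L$ for all $K,L\in\K$ with convex union. It is even if $\Phi(-K)=\Phi K$, of degree $i$ if $\Phi(\lambda K)=\lambda^i\Phi K$ for $\lambda\geq 0$, and $\OO(n)$ equivariant if $\Phi(\vartheta K)=\vartheta\Phi K$ for $\vartheta\in\OO(n)$.}
\medskip

Projection bodies and difference bodies, both characterized by Ludwig \bc{Lud}, are the best known examples. Convolution formulas for rotation equivariant Minkowski valuations go back to Schneider \bc{Schn74} and Kiderlen \bc{Kid} in degree $1$ and to Schuster \bc{Sch07} in degree $n-1$. The following theorem covers all degrees $1\le i\le n-1$. It is the main result of \bc{Sch10}, with uniqueness in the sharper form due to Schuster and Wannerer \bc{SW}. We fix $\bar E\in\Gr$ and denote its stabilizer $\OO(i)\times\OO(n-i)$ by $H$. Smoothness and the convolution are recalled in Section 2.

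\begin{theorem}\label{thm1}
Let $1\leq i\leq n-1$, and let $\Phi_i$ be a smooth even Minkowski valuation of degree $i$ which is translation invariant and $\OO(n)$ equivariant. Then exactly one $H$ invariant signed measure $\mu$ on $S^{n-1}$ satisfies
\begin{equation}\label{main}
h(\Phi_iK,\cdot)=\vol_i(K|\,\cdot\,)\ast\mu\qquad\mbox{for all }K\in\K.
\end{equation}
This measure has a $C^\infty$ density.
\end{theorem}

The plan is to test (\ref{main}) on one body, the unit ball $D$ of $\bar E$. For $K=D$, equation (\ref{main}) turns out to say that $h(\Phi_iD,\cdot)$ is a fixed multiple of the spherical cosine transform of $\mu$. Fourier inversion solves this equation, and Klain's characterization of volume \bc{Kl95} carries the identity from $D$ to all convex bodies. Klain's theorem, which also underlies the original proof, is the only result on valuations that we quote in proving Theorem \ref{thm1}.

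The closest earlier work is \bc{SW}. It was known from \bc{Sch10} that $\Phi_iD$ determines $\Phi_i$, and Schuster and Wannerer found the relation between this body and the spherical cosine transform of $\mu$. In particular, identity (\ref{key}) below is equivalent to Lemma 3.3(i) of \bc{SW}. They take the existence of $\mu$ from \bc{Sch10}, but their lemma can be combined with Klain's results to prove it, and our argument has that outline. Their proof of the lemma uses the decomposition of $L^2(\Gr)$ into irreducible $\mathrm{SO}(n)$ modules, the theory of spherical representations, and a formula of Goodey and Zhang \bc{GZ} for the multipliers of the cosine transform on $\Gr$. Our contribution is a direct proof, by linear algebra, of a pointwise form of the identity (Lemma \ref{kernel}). As a result, no analysis on Grassmannians is left in the argument, and neither Radon transforms nor spherical harmonics occur.

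We mention two related developments. Brauner, Hofst\"atter, and Ortega-Moreno \bc{BHO} used Klain's method to represent smooth $\mathrm{SO}(n-1)$ invariant valuations by area measures, without the Irreducibility Theorem. Passing from area measures to Crofton measures takes a further integral transform (see \bc{SW}). Hofst\"atter, Kniefacz, and Schuster \bc{HKS} extended Theorem \ref{thm1} to continuous valuations, with $\mu$ a distribution, by means of generalized valuations.

\section{Background material}

This section fixes notation and states the result of Klain that we need. Our general reference is \bc{Schn14}.

Measures are finite signed Borel measures. Spheres, Grassmannians, and compact groups carry their invariant probability measures, and functions are identified with the measures of which they are densities. The unit ball of $\R^n$ is $B$, and $\kappa_m$ is the volume of the $m$-dimensional unit ball. For a subspace $U$, let $S(U)$ be its unit sphere and $\OO(U)\subseteq\OO(n)$ the group of maps fixing $U^\bot$ pointwise. Thus $H=\OO(\bar E)\times\OO(\bar E^\bot)$. Since $-\mathrm{Id}\in H$, all $H$ invariant functions and measures on $S^{n-1}$ are even. We fix $\bar e\in S^{n-1}$ and put $\OO(n-1)=\OO(\bar e^\bot)$.

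Let $\Val$ be the Banach space of continuous translation invariant real valuations on $\K$, with norm $\sup_{K\subseteq B}|\varphi(K)|$. Its even elements of degree $i$ form the subspace $\Val_i^+$.

\medskip
\noindent{\bf Definition} (\bc{Sch10}) \emph{A continuous, translation invariant, $\OO(n)$ equivariant Minkowski valuation $\Phi$ is smooth if, for $\varphi(K)=h(\Phi K,\bar e)$, the map $A\mapsto\varphi\circ A^{-1}$ from $\mathrm{GL}(n)$ to $\Val$ is $C^\infty$.}
\medskip

We use smoothness only through the consequence
\begin{equation}\label{smooth}
h(\Phi K,\cdot)\in C^\infty(S^{n-1})\qquad\mbox{for every }K\in\K.
\end{equation}
Indeed, if $K\subseteq rB$ and $\eta\in\OO(n)$, then $h(\Phi K,\eta\bar e)=\varphi(\eta^{-1}K)$ is the value of $\varphi\circ(\eta/r)^{-1}$ at $K/r$. Evaluation at $K/r$ is a bounded linear functional, and $\eta\mapsto\eta\bar e$ is a submersion onto $S^{n-1}$.

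\begin{satz}[Klain \bc{Kl95}]\label{klain}
A continuous, translation invariant, even real valuation on the convex bodies in $\R^m$, $m\geq1$, which vanishes on all bodies of dimension less than $m$ is a multiple of $\vol_m$.
\end{satz}

It has the following standard consequence, also due to Klain \bc{Kl00}.

\begin{lem}\label{discs}
Let $1\le i\le n-1$. If $\psi\in\Val_i^+$ and $\psi(\vartheta D)=0$ for all $\vartheta\in\OO(n)$, then $\psi=0$.
\end{lem}
\pf We show by induction on $m$ that $\psi$ vanishes on bodies of dimension at most $m$. For points this follows from homogeneity and translation invariance. If it holds for $m-1$, then by Theorem \ref{klain} the restriction of $\psi$ to an $m$-dimensional subspace $U$ is $a\,\vol_m$ for some $a\in\R$. If $m\neq i$, comparing degrees gives $a=0$. If $m=i$, evaluating at the unit ball of $U$ gives $a=0$. Translation invariance completes the step. \eop

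The convolution of $f\in C(\Gr)$ with a measure $\mu$ on $S^{n-1}$ is defined by
\begin{equation}\label{conv1}
(f\ast\mu)(\eta\bar e)=\int_{\OO(n)}f(\eta\vartheta^{-1}\bar E)\,d\breve\mu(\vartheta),\qquad\eta\in\OO(n),
\end{equation}
where $\breve\mu$ is the right $\OO(n-1)$ invariant lift of $\mu$ under $\vartheta\mapsto\vartheta\bar e$. Put $u=\eta\bar e$. As $\vartheta$ runs through the fibre over $v\in S^{n-1}$, the map $\eta\vartheta^{-1}$ runs uniformly through the orthogonal maps taking $v$ to $u$. Hence, if $\rho_{uv}$ is any one of these maps,
\begin{equation}\label{conv2}
(f\ast\mu)(u)=\int_{S^{n-1}}\int_{\OO(u^\bot)}f(\sigma\rho_{uv}\bar E)\,d\sigma\,d\mu(v).
\end{equation}

We call $f:\K\times S^{n-1}\to\R$ an \emph{equivariant family in $\Val_i^+$} if $f(\cdot,u)\in\Val_i^+$ and $f(\vartheta K,\vartheta u)=f(K,u)$ for all $K$, $u$, and $\vartheta\in\OO(n)$. In Theorem \ref{thm1}, $h(\Phi_iK,u)$ is such a family. By (\ref{conv1}), so is $(\vol_i(K|\,\cdot\,)\ast\mu)(u)$ for every $\mu$, because $K\mapsto\vol_i(K|E)$ lies in $\Val_i^+$ and $\vol_i(\vartheta K|\vartheta E)=\vol_i(K|E)$.

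Finally, square brackets around a list of subspaces and vectors denote the absolute value of the determinant formed by orthonormal bases of the subspaces together with the vectors. For $E,F\in\Gr$, projection from $E$ to $F$ multiplies volumes by $|\cos(E,F)|=[E,F^\bot]$. In particular,
\begin{equation}\label{projD}
\vol_i(D|E)=\kappa_i\,|\cos(\bar E,E)|.
\end{equation}

\section{Cosine transforms}

Here we prove the two lemmas on which Theorem \ref{thm1} rests. The \emph{spherical cosine transform} of a measure $\mu$ on $S^{n-1}$ is
\[(\CC\mu)(u)=\int_{S^{n-1}}|u\cdot v|\,d\mu(v),\qquad u\in S^{n-1}.\]
The first lemma is classical (see Section 3.5 of \bc{Schn14}), as is the link with the Fourier transform that we use (see \bc{Kol}). We include a proof for completeness.

\begin{lem}\label{sphere}
Every even $h\in C^\infty(S^{n-1})$ equals $\CC g$ for some $g\in C^\infty(S^{n-1})$ which is invariant under all orthogonal maps preserving $h$. Moreover, $\CC$ is injective on even measures.
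\end{lem}
\pf Choose $\chi\in C_c^\infty(0,\infty)$ with $\int_0^\infty\chi(t)t^{-2}\,dt=1$, and define $F(tu)=\chi(t)h(u)$ for $t>0$ and $u\in S^{n-1}$, and $F(0)=0$. Then $F\in C_c^\infty(\R^n)$ is even. By Fourier inversion, there is a real Schwartz function $G$, having all the orthogonal symmetries of $F$, such that
\[F(x)=F(x)-F(0)=\int_{\R^n}(\cos(x\cdot\xi)-1)\,G(\xi)\,d\xi.\]
Since $\int_0^\infty(1-\cos at)\,t^{-2}\,dt=\frac\pi2|a|$ and $|\xi|\,|G(\xi)|$ is integrable, Fubini's theorem gives
\[h(u)=\int_0^\infty F(tu)\,t^{-2}\,dt=-\frac\pi2\int_{\R^n}|u\cdot\xi|\,G(\xi)\,d\xi.\]
In polar coordinates this reads $h=\CC g$, where
\[g(v)=-\frac{\pi n\kappa_n}{2}\int_0^\infty G(rv)\,r^n\,dr.\]
This function has the symmetries of $h$, and it is smooth because $G$ is a Schwartz function.

If $\mu$ is even and $\CC\mu=0$, then $\int h\,d\mu=\int g(v)(\CC\mu)(v)\,dv=0$ for every smooth even $h=\CC g$. Thus $\mu=0$. \eop

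The second lemma is the main step. It compares an average of cosines between subspaces with an average of cosines between lines.

\begin{lem}\label{kernel}
For $1\le i\le n-1$ there is a constant $c>0$, depending only on $n$ and $i$, such that whenever $u,v\in S^{n-1}$ and $\rho\in\OO(n)$ satisfy $\rho v=u$,
\begin{equation}\label{pointwise}
\int_{\OO(u^\bot)}|\cos(\bar E,\sigma\rho\bar E)|\,d\sigma=c\int_H|u\cdot\tau v|\,d\tau.
\end{equation}
Consequently, every $H$ invariant measure $\mu$ on $S^{n-1}$ satisfies
\begin{equation}\label{key}
|\cos(\bar E,\cdot\,)|\ast\mu=c\,\CC\mu.
\end{equation}
\end{lem}
\pf Write $u=a_1x_1+a_2x_2$ and $v=b_1y_1+b_2y_2$ with unit vectors $x_1,y_1\in\bar E$ and $x_2,y_2\in\bar E^\bot$. The integral on the right of (\ref{pointwise}) is
\[I=\int_{S^{i-1}}\int_{S^{n-i-1}}|a_1b_1s_1+a_2b_2t_1|\,dt\,ds,\]
where $s_1$ and $t_1$ are the first coordinates of $s$ and $t$.

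To treat the left side, we split off from $\bar E$ and $\rho\bar E^\bot$ the subspaces
\[X=\bar E\cap x_1^\bot\qquad\mbox{and}\qquad Y=\rho(\bar E^\bot\cap y_2^\bot).\]
Both lie in $u^\bot$, and their dimensions are $i-1$ and $n-i-1$. Let $P$ and $Q$ be their orthogonal complements in $u^\bot$, so that $\dim P=n-i$ and $\dim Q=i$. The remaining basis vectors of $\bar E$ and $\rho\bar E^\bot$ are
\[x_1=a_1u+a_2p_0\qquad\mbox{and}\qquad\rho y_2=b_2u+b_1q_0,\]
where $p_0=a_2x_1-a_1x_2\in S(P)$ and $q_0=\rho(b_1y_2-b_2y_1)\in S(Q)$. Hence the left side of (\ref{pointwise}) is $J(p_0,q_0)$, where
\[J(p,q)=\int_{\OO(u^\bot)}[X,\ \sigma Y,\ a_1u+a_2p,\ b_2u+b_1\sigma q]\,d\sigma.\]
For $\alpha\in\OO(P)$ and $\beta\in\OO(Q)$ we have $J(\alpha p,\beta q)=J(p,q)$. To see this, apply $\alpha^{-1}$ to all columns and take $\alpha^{-1}\sigma\beta$ as the new variable, noting that $\alpha$ fixes $X$ and $u$, while $\beta$ fixes $Y$ and $u$. Therefore $J(p_0,q_0)$ equals the mean of $J$ over $S(P)\times S(Q)$.

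We compute the mean of the integrand for fixed $\sigma$. Since $X+\sigma Y$ has dimension at most $n-2$, some unit vector $w\in u^\bot$ is orthogonal to it. With respect to the splitting $\R^n=\{u,w\}^\bot\oplus\mathrm{span}\{u,w\}$ our matrix is block triangular, so the integrand equals
\[\Delta(\sigma)\left|\det\begin{pmatrix}a_1&b_2\\a_2\,(p\cdot w)&b_1\,(\sigma q\cdot w)\end{pmatrix}\right|
=\Delta(\sigma)\,\bigl|a_1b_1(q\cdot\sigma^{-1}w)-a_2b_2(p\cdot w)\bigr|.\]
Here $\Delta(\sigma)$ is the $(n-2)$-volume of the parallelotope spanned by orthonormal bases of $X$ and $\sigma Y$. Now $\sigma^{-1}w\in S(Q)$ and $-w\in S(P)$, and these spheres have dimensions $i-1$ and $n-i-1$. Thus the mean over $p$ and $q$ is $\Delta(\sigma)\,I$. By Fubini's theorem, (\ref{pointwise}) holds with
\[c=\int_{\OO(u^\bot)}\Delta(\sigma)\,d\sigma.\]
This number depends only on $n$ and $i$, since $\OO(u^\bot)$ is transitive on the subspaces of $u^\bot$ of any given dimension. It is positive, since $\Delta\geq0$ is continuous and equals $1$ when $\sigma Y\perp X$.

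Finally, integrate (\ref{pointwise}) with respect to $d\mu(v)$. By (\ref{conv2}) and the $H$ invariance of $\mu$, the result is (\ref{key}). \eop

\section{Proof of the main results}

Convexity of the values of $\Phi_i$ plays no role in our argument, so we prove Theorem \ref{thm1} in a more general form. Afterwards we remove the assumption of homogeneity.

\begin{satz}\label{refined}
Let $f$ be an equivariant family in $\Val_i^+$, $1\leq i\leq n-1$. An $H$ invariant measure $\mu$ on $S^{n-1}$ satisfies
\begin{equation}\label{rep}
f(K,\cdot)=\vol_i(K|\,\cdot\,)\ast\mu\qquad\mbox{for all }K\in\K
\end{equation}
if and only if
\begin{equation}\label{crit}
f(D,\cdot)=c\,\kappa_i\,\CC\mu.
\end{equation}
There is at most one such measure. If $f(D,\cdot)\in C^\infty(S^{n-1})$, then it exists and has a $C^\infty$ density.
\end{satz}
\pf By (\ref{projD}) and (\ref{key}), equation (\ref{crit}) is the case $K=D$ of (\ref{rep}). Suppose that it holds. Then the equivariant family
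\[\psi(K,u)=f(K,u)-(\vol_i(K|\,\cdot\,)\ast\mu)(u)\]
satisfies $\psi(\vartheta D,u)=\psi(D,\vartheta^{-1}u)=0$ for all $\vartheta\in\OO(n)$ and $u\in S^{n-1}$. Lemma \ref{discs} gives $\psi(\cdot,u)=0$ for every $u$, which is (\ref{rep}).

By Lemma \ref{sphere}, equation (\ref{crit}) has at most one even solution. Since $H$ preserves $D$, the function $f(D,\cdot)$ is $H$ invariant, and in particular even. If it is smooth, the same lemma provides a smooth $H$ invariant solution. \eop

\noindent{\it Proof of Theorem \ref{thm1}.} Apply Theorem \ref{refined} to $f(K,u)=h(\Phi_iK,u)$. The function $f(D,\cdot)$ is smooth by (\ref{smooth}). \eop

\noindent{\bf Remark} In Section 6 of \bc{Sch10} the density of $\mu$ is placed in a set $\mathbf t_i^\infty$. It consists of the smooth $H$ invariant functions $g$ for which $\widehat g(\vartheta\bar E)=g(\vartheta^{-1}\bar e)$ lies in $\CC_i(C^\infty(\Gr))$, where $(\CC_ik)(F)=\int_{\Gr}|\cos(E,F)|\,k(E)\,dE$. This is no additional condition. Indeed, by (\ref{conv1}) and (\ref{key}),
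\[(\CC_i\widehat g\,)(\eta\bar E)=(|\cos(\bar E,\cdot\,)|\ast g)(\eta^{-1}\bar e)=c\,\widehat{\CC g}(\eta\bar E).\]
So by Lemma \ref{sphere}, $\mathbf t_i^\infty$ contains every smooth $H$ invariant function.
\medskip

We end with the inhomogeneous version of Theorem \ref{thm1}, also from \bc{Sch10}. As there, we use McMullen's theorem \bc{McM} that every element of $\Val$ is a sum of elements of degrees $0,\ldots,n$.

\begin{satz}
Let $\Phi$ be a smooth even Minkowski valuation which is translation invariant and $\OO(n)$ equivariant. Then there are $c_0,c_n\geq0$ and unique $\OO(i)\times\OO(n-i)$ invariant measures $\mu_i$ on $S^{n-1}$, $1\le i\le n-1$, all with $C^\infty$ densities, such that for all $K\in\K$,
\[h(\Phi K,\cdot)=c_0+\sum_{i=1}^{n-1}\vol_i(K|\,\cdot\,)\ast\mu_i+c_n\vol_n(K).\]
\end{satz}
\pf Write $h(\Phi K,u)=\sum_{j=0}^nf_j(K,u)$ with $f_j(\cdot,u)\in\Val$ of degree $j$. Inverting a Vandermonde matrix expresses $f_j(K,u)$ as a fixed linear combination of the numbers $h(\Phi(mK),u)$, $1\le m\le n+1$. Hence $f_j$ is an equivariant family in $\Val_j^+$, and $f_j(K,\cdot)$ is smooth by (\ref{smooth}). For $1\le j\le n-1$, Theorem \ref{refined} yields $\mu_j$ and its uniqueness.

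By continuity, $f_0(\cdot,u)$ is a constant $c_0$. The induction in Lemma \ref{discs} shows that $f_n(\cdot,u)$ vanishes on bodies of dimension less than $n$, so it equals $c_n\vol_n$ by Theorem \ref{klain}. By equivariance, neither constant depends on $u$. As $\Phi(\lambda B)$ is a ball centered at the origin, the polynomial $h(\Phi(\lambda B),u)=c_0+\cdots+c_n\kappa_n\lambda^n$ is nonnegative for $\lambda\geq0$. Thus $c_0,c_n\geq0$. \eop

\end{document}
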